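# Exact avalanche statistics of a saw-tooth domain wall in the 2-dimensional random-field Ising model for all sample shapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the statistics of the avalanches produced by a saw-tooth domain wall (DW) driven through a cylinder of perimeter $L_x$ and height $L_y$ in the zero-temperature random-field Ising model. Simulations have suggested mean-field criticality at the beginning of the hysteresis loop, and Tsallis distributions with shape-dependent exponents in its centre. For random fields whose range is at most twice the coupling $J$, we obtain the exact avalanche law for every $L_x$ and $L_y$. The size and duration exponents are $\tau_s=3/2$ and $\tau_T=2$ in both segments of the loop, although the avalanches are not of mean-field type. The limiting central-loop distribution is found and differs from the Tsallis form. In the scaling range, the shape enters the cumulative counts only through an explicit additive constant, while avalanches that wrap around the cylinder have $\tau_s=\tau_T=1$. For weak Gaussian disorder, we prove that the solution holds, with an error uniform in the sample size, at fields below $(4-2\sqrt2)J$. For long cylinders of fixed perimeter, we obtain the limiting law of the magnetisation jumps at every Gaussian disorder strength.

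## I. Introduction

A domain wall in a disordered magnetic film or wire advances by jumps, which limit how precisely it can be positioned by an applied field. The standard lattice description of this Barkhausen noise is the zero-temperature random-field Ising model (RFIM) [1]. A wall along the diagonal of the square lattice is a convenient probe, because it is pinned by the disorder alone [2]. For this saw-tooth wall, Tadić and Nowak measured $\tau_s=1.54$ at low disorder [3].

Tadić [4] later varied the ratio $L_x/L_y$ at a fixed number of spins and separated the beginning of the hysteresis loop (HLB) from its central part (HLC). For a long wall, the HLB exponents were close to $3/2$ and $2$ and were assigned to the mean-field class. The HLC data were fitted by Tsallis densities, with $\tau_s$ falling from $1.44$ to $1.13$ as the wall was shortened, which was interpreted as a family of new universality classes. The theoretical identification of these classes and the case of weak disorder were left open. Other studies of the sample geometry [5,6] are also numerical.

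It is known that narrow bounded disorder gives faceted growth [7]. For Gaussian disorder, Drossel and Dahmen [8] argued that depinning is percolative and that the depinning field tends to $H_c=(4-2\sqrt2)J$ as the disorder vanishes. Large simulations support this picture [9]. Ding, Yang and Zhuang [10] proved that the model without a prepared wall switches near the same field. Exact avalanche distributions are available on the chain and the Bethe lattice [11], but we know of none for a wall on the square lattice.

Here we derive these distributions. Section II reduces the dynamics to a two-dimensional problem of records. Records [12] have been used before for charge-density waves and for a single driven particle [13]. Sections III and IV treat the two segments of the loop and the sample shape, and Section V treats Gaussian disorder in large samples. No simulations are used.

## II. Model settings and the cone rule

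The sites are the points $(x,y)$ with $x+y$ even and $x$ taken modulo $2L_x$. The neighbours of a site are $(x\pm1,y\pm1)$, and each row contains $L_x\ge2$ sites. Row $0$ is down, and the $N=L_xL_y$ spins in rows $1,\dots,L_y$ start up. Higher rows are held up; an open top boundary is considered in Section IV. The Hamiltonian is

$$\mathcal H=-J\sum_{\langle vw\rangle}S_vS_w-\sum_v(h_v-H)S_v ,\tag{1}$$

where the $h_v$ are independent with a common continuous distribution. The reversing field $H$ increases infinitely slowly from $-\infty$. Only spins next to the wall can flip. Thus an up spin with $k\ge1$ down neighbours flips when

$$H\ge h_v+2J(2-k).\tag{2}$$

Updates are parallel, and $H$ is fixed during an avalanche. Almost surely each avalanche starts at one site, its *trigger*. Its size $s$ is the number of flips and its duration $T$ is the number of steps. The exponents are defined by the cumulative distributions, which decay with powers $\tau_s-1$ and $\tau_T-1$.

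Following Ref. [8], we single out two kinds of sites at a given $H$. A *pin* has $h_v>H$ and resists two down neighbours. A *soft* site has $h_v\le H-2J$ and yields to one. Their densities are

$$p=P(h>H),\qquad q=P(h\le H-2J),\tag{3}$$

and we write $\bar p=1-p$.

We say that $w$ lies *above* $v$ if it is reached from $v$ by zero or more upward steps. The two upward diagonals from $v$ are its *rays*. The *cone* $\Delta(w)$ is the set of sites in rows $y\ge1$ above which $w$ lies. For $w$ in row $y$, its size is

$$c(y)=\begin{cases}y(y+1)/2,& y\le L_x,\\ L_x\,[\,y-(L_x-1)/2\,],& y\ge L_x.\end{cases}\tag{4}$$

In both cases $c(y)\ge\frac12(y+1)\min(y,L_x)$.

Under the **cone rule**, a spin flips when both of its lower neighbours are down and it is not a pin. By induction on the row, $w$ then flips at the field $\max_{\Delta(w)}h$. The avalanche triggered at $v$ is therefore

$$A_v=\{w:\ \text{the largest random field in }\Delta(w)\text{ is }h_v\}.$$

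Each site of $A_v$ other than $v$ has a lower neighbour in $A_v$. Its other lower neighbour is either in $A_v$ or already down. Hence $A_v$ flips one row per step, and $T$ is the number of its rows.

**Result 1.** *For any disorder, any shape and any choice of $H$ in Eq. (3), the probability that the RFIM departs from the cone rule at any step of the whole hysteresis branch is at most*

$$4qL_x\ln L_y+pN.\tag{5}$$

*Proof.* Under the cone rule, an up spin never has a down upper neighbour. The two evolutions therefore agree until a soft site has exactly one down neighbour.

A site $w$ in row $n+1\ge2$ can have exactly one down neighbour only if its lower neighbours belong to different avalanches. This requires the largest field in the union of their cones to lie outside the intersection. Each cone has at most $\min(n,L_x)$ sites outside the other, so the probability is at most $2\min(n,L_x)/c(n)\le4/(n+1)$.

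This event does not involve $h_w$. Multiplying by $q$ and summing over $w$ bounds the probability of a departure up to the field $H$ by $4qL_x\ln L_y$. If there is no departure and the sample has no pin at $H$, the reversal is complete. ∎

If the random fields lie in an interval of length $2J$, we take $H$ at its upper end. Then $p=q=0$, and **the cone rule is exact**.

For Gaussian fields with standard deviation $\sigma\to0$, we take $H=H_c$. The bound (5) then vanishes whenever $L_x,L_y\le e^{\kappa J^2/\sigma^2}$ with $\kappa<6-4\sqrt2$. For the sample sizes of Ref. [4], namely $N=10^6$ and $L_x\le4000$, the choice $H=5.8\sigma$ makes the bound smaller than $0.01$ for $\sigma\le0.18J$.

From here to the end of Section IV we work with the cone rule. The ranks $u_v=p(h_v)$ are independent and uniform on $(0,1)$. Given $u_v=p$, every other site is independently a pin with probability $p$ at the field $H=h_v$. A site $w$ above $v$ belongs to $A_v$ exactly when $\Delta(w)$ contains no pin.

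Let $A\ni v$ be a set of sites above $v$ which contains, with each $w$, all sites between $v$ and $w$. Let $\partial A$ consist of the minimal sites of the sample that lie above $v$ and outside $A$. Inclusion–exclusion gives the exact avalanche law for every shape and field:

$$P(A_v=A\mid u_v=p)=\sum_{I\subseteq\partial A}(-1)^{|I|}\,\bar p^{\,|\Delta(A\cup I)|-1}.\tag{6}$$

Here $\Delta$ of a set is the union of its cones. Integration along the branch replaces each power by $1/|\Delta(A\cup I)|$.

We also need a two-sided estimate. For $v$ in row $y$ and $n=y+t-1\le L_y$,

$$\bar p^{\,c(n)-1}\le P(v\text{ triggers},\,T\ge t\mid u_v=p)\le\big[1+p\min(t,L_x)\min(n,L_x)\big]\,\bar p^{\,c(n)-1}.\tag{7}$$

To see this, list in order the $\min(t,L_x)$ sites of row $n$ that lie above $v$. Let $E_j$ be the event that the cone of the $j$th site has no pin. The event in Eq. (7) is the union of $E_1$ and the events $E_{j+1}\setminus E_j$. Each of the latter requires a pin-free cone and a pin among at most $\min(n,L_x)$ further sites.

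## III. Avalanches in different segments of the hysteresis loop

We first consider the half-plane, where $c(y)=y(y+1)/2$. Let $\nu[\cdot]$ be the mean number of avalanches with a given property per site of the initial wall. A site in row $y$ is a trigger with probability $1/c(y)$, so the total is $\sum_y1/c(y)=2$.

A site in row $n\ge t$ flips at step $t$ of its avalanche with probability $t/c(n)$, and

$$\sum_{n\ge t}\frac{t}{c(n)}=2\qquad\text{for every }t\ge1.\tag{8}$$

Thus an avalanche flips on average exactly one spin at each step, as a critical branching process does. At a fixed field, however, the avalanches are very different from those of a branching process.

### A. Avalanches at a fixed field

Suppose that $v$, in row $y$, triggers at pin density $p$. Label the sites above $v$ by the numbers $(i,j)$ of right and left steps from $v$. The cone of $(i,j)$ is the union of the cones of $(i,0)$ and $(0,j)$ and the rectangle $[1,i]\times[1,j]$. Consequently,

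$$A_v=\{(i,j):\ 0\le i<a,\ \ 0\le j<b,\ \text{ no pin in }[1,i]\times[1,j]\},\tag{9}$$

where $P(a>i)=P(b>i)=\bar p^{\,iy+i(i+1)/2}$. The lengths $a$ and $b$ and the interior pins depend on disjoint sets of sites, so they are independent. The width $a+b-1$ lies between $T$ and $2T$. The anisotropy and dynamic exponents therefore both equal $1$.

The continuum version of Eq. (9) is constructed as follows.

1. Draw $\eta>0$ with density $\sqrt{2/\pi}\,e^{-\eta^2/2}$.
2. Given $\eta$, draw $\alpha$ and $\beta$ independently, with $P(\alpha>r)=P(\beta>r)=e^{-\eta r-r^2/2}$.
3. Place independent Poisson points of unit density in $[0,\alpha]\times[0,\beta]$. Keep those $(i,j)$ in this rectangle for which $[0,i]\times[0,j]$ contains no Poisson point.

Let $X$ be the area of the resulting set, and let $Y$ be the supremum of $i+j$ on it.

Write $\nu_p[\cdot]\,dp$ for the contribution of an interval $dp$ to $\nu[\cdot]$. Row $y$ enters it with weight $\bar p^{\,c(y)-1}$. Multiply all lengths by $\sqrt p$ and let $p\to0$. Then $(y,a,b)$ converges in law to $(\eta,\alpha,\beta)$, and the pins converge to the Poisson points. The area and the height are almost surely continuous in these finitely many coordinates. Hence

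$$\sqrt p\,\nu_p[\text{all}]\to\sqrt{\pi/2},\qquad (ps,\sqrt p\,T)\to(X,Y)\ \text{ in law}.\tag{10}$$

Summing Eq. (7) over $y$ and using $s\le T^2$ gives, for all $p$,

$$\sqrt p\,\nu_p[T\ge t]\le Ke^{-pt^2/4},\qquad \sqrt p\,\nu_p[s\ge m]\le Ke^{-pm/4}.\tag{11}$$

Throughout, $K$ and the constants in $O(\cdot)$ are absolute. By Eq. (11), all moments converge in Eq. (10).

A point at scaled height $n=\eta+i+j$ has weight $e^{-n^2/2}$. Therefore

$$\langle X\rangle=\sqrt{2/\pi}\int_0^\infty\tfrac12n^2e^{-n^2/2}dn=\tfrac12 .$$

For the second moment we integrate over pairs of points. Pairs in which one point lies above the other give the first term below. The remaining pairs, whose cones intersect in a cone of height $\xi$, give the second:

$$\sqrt{\frac\pi2}\,\langle X^2\rangle=\int_0^\infty\frac{n^4}{12}e^{-n^2/2}dn+\int_0^\infty\xi^2e^{\xi^2/2}\Big(\int_\xi^\infty e^{-n^2/2}dn\Big)^2d\xi .$$

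In polar coordinates, the squared integral equals $2\int_0^{\pi/4}e^{-\xi^2/(2\sin^2\theta)}d\theta$. Thus $\langle X^2\rangle=\frac14+2\int_0^{\pi/4}\tan^3\theta\,d\theta=\frac54-\ln2$, and at a fixed field

$$\langle s^2\rangle/\langle s\rangle^2\to5-4\ln2\approx2.23\qquad(p\to0).\tag{12}$$

For mean-field avalanches, this ratio diverges together with the cutoff. Here the avalanches at a given field have a single characteristic size, of order $1/p$.

### B. The beginning and the centre of the loop

We divide the branch at the field where $p=p_0$, so that HLB is $p>p_0$ and HLC is $p<p_0$.

**Result 2.** *In HLB, let $m,t\to\infty$ with $p_0m\to z$ or $p_0t^2\to z$, respectively, where $0\le z<\infty$. Then*

$$\nu[s\ge m]\simeq\frac{\sqrt{2\pi}}{\sqrt m}\big\langle(\sqrt X-\sqrt z)_+\big\rangle,\qquad \nu[T\ge t]\simeq\frac{\sqrt{2\pi}}{t}\big\langle(Y-\sqrt z)_+\big\rangle.\tag{13}$$

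*The case $p_0=z=0$ describes the whole branch. In HLC, as $p_0\to0$,*

$$(p_0s,\ \sqrt{p_0}\,T)\to(X/V^2,\ Y/V)\ \text{ in law},\tag{14}$$

*where $V$ is uniform on $(0,1)$ and independent of $(X,Y)$. In both segments, $\tau_s=3/2$ and $\tau_T=2$.*

*Proof.* Substitute $r=pm$ in the integral over the field:

$$\sqrt m\int_{p_0}^1\nu_p[s\ge m]\,dp=\int_{p_0m}^{m}\frac{dr}{\sqrt r}\,\sqrt p\,\nu_p[ps\ge r]\ \longrightarrow\ \sqrt{\frac\pi2}\int_z^\infty\frac{P(X\ge r)}{\sqrt r}\,dr .$$

The limit follows from Eq. (10), with Eq. (11) providing domination. It equals the first coefficient in Eq. (13). The substitution $r=pt^2$ gives the second.

In HLC, Eqs. (10) and (11) show that the field of an avalanche has limiting weight $dp/\sqrt p$. Hence $V=\sqrt{p/p_0}$ is uniform, which gives Eq. (14). Finally, for large $r$,

$$P(X/V^2\ge r)=\langle\min(1,\sqrt{X/r})\rangle\simeq\langle\sqrt X\rangle r^{-1/2},$$

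and likewise $P(Y/V\ge r)\simeq\langle Y\rangle/r$. ∎

The power laws thus arise from sweeping a characteristic scale, a general mechanism discussed by Sornette [14].

The HLB cutoffs follow from the same estimates. The limit of Eq. (7) gives $\ln P(Y\ge r)\simeq-r^2/2$, so the duration cutoff is Gaussian. Testing whether the point $(\sqrt r,\sqrt r)$ is kept, and using Eq. (11), gives $\operatorname{erfc}\sqrt{2r}\le P(X\ge r)\le Ke^{-r/4}$. The size cutoff is therefore exponential.

A Tsallis law is an exponential law with a gamma-distributed rate [15]. Equation (14) is a similar mixture of scales, but it is not a Tsallis law, whose density is finite and positive at the origin. Indeed, $(\alpha,\beta)$ has a continuous positive density near $(0,0)$, while $X\le\alpha\beta$ and $Y\ge\max(\alpha,\beta)$. For small $r$, it follows that

$$P(X/V^2\le r)\ge\text{const}\cdot r\ln(1/r),\qquad P(Y/V\le r)=O(r^2).$$

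## IV. Statistics of the avalanches in different sample shapes

Let $\mathcal N[\cdot]$ be the mean number of avalanches along the branch in a finite sample. Set $L=\min(L_x,L_y)$ and $\rho=L_x/L_y$. The total number is

$$\mathcal N[\text{all}]=L_x\sum_{y=1}^{L_y}\frac1{c(y)}=2L_x+G ,$$

which defines $G$. By Eq. (4), in large samples of fixed shape,

$$G\to g(\rho)=\begin{cases}-2\rho,&\rho\ge1,\\ \ln(2/\rho-1)-2,&\rho\le1.\end{cases}\tag{15}$$

**Result 3.** *(i) For every shape, and for $t\le L/4$ and $\lceil\sqrt m\,\rceil\le L/8$,*

$$\begin{aligned}\mathcal N[T\ge t]&=L_x\,\nu[T\ge t]+G+O(L_xt/L^2),\\ \mathcal N[s\ge m]&=L_x\,\nu[s\ge m]+G+O(L_x\sqrt m/L^2).\end{aligned}\tag{16}$$

*(ii) For $2L_x\le t\le L_y$ and $2L_x^2\le m\le N$,*

$$\mathcal N[T\ge t]=\ln\frac{L_y}t+O\Big(\frac{L_x}t\Big),\qquad \mathcal N[s\ge m]=\ln\frac Nm+O\Big(\frac{L_x^2}m\Big).\tag{17}$$

*Proof.* (i) The total counts in the sample and the half-plane differ by $G$. It therefore suffices to compare the counts of avalanches with $T<t$, or with $s<m$.

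For a trigger in row $y\le L/2$, the cones that determine the first $\lfloor L/4\rfloor$ rows of its avalanche neither wrap around the cylinder nor reach the top. The event $T<t$ thus has the same probability in both geometries.

For $y>L/2$, the probability of triggering with $T<t$ is at most $1/c(y)-1/c(y+t-1)$. The second term is omitted if its row lies beyond the top. The sum over these $y$ telescopes to at most $8t/L^2$ in either geometry. This proves the first line of Eq. (16).

For the sizes, let $r=\lceil\sqrt m\,\rceil$, and let $w$ be the site $2r-2$ rows directly above $v$. If $w\in A_v$, then $A_v$ contains an $r\times r$ square and $s\ge m$. The same telescoping therefore bounds the contribution of the rows $y>L/2$ by $16r/L^2$.

For $y\le L/2$, the two geometries can differ only through avalanches with $T\ge t_0=\lfloor L/4\rfloor$ and $s<m$. The first condition is decreasing in the set of pins. The second requires a pin in $\Delta(w)\setminus\Delta(v)$, which has at most $2rL$ sites. By Harris's inequality [16], a decreasing and an increasing event of independent variables are negatively correlated. With Eq. (7), the probability is thus at most

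$$\int_0^1 2rLp\,(1+pL^2)\,\bar p^{\,c(t_0)-1}dp=O(r/L^3).$$

Summing over $y\le L/2$ proves the second line.

(ii) Every cone with its apex in row $n$ contains all rows up to $n-L_x+1$. An avalanche that is at row $n$ at step $t\ge L_x$ must be triggered by the largest field in those rows. Together with the lower bound in Eq. (7), this gives

$$\sum_{n=t}^{L_y}\frac1{n-(L_x-1)/2}\ \le\ \mathcal N[T\ge t]\ \le\ \sum_{n=t}^{L_y}\frac1{n-L_x+1},$$

which proves the first formula. An avalanche fills all of its rows except possibly the first and last $L_x-1$. Hence $L_x(T-2L_x)\le s\le L_xT$, and the second formula follows. ∎

The constant $G$ cancels from the number of avalanches in a bin such as $[m,2m)$. The exponents for $s\ll L^2$ and $T\ll L$ are therefore **the same for every sample shape**. The shape does affect a power-law fit over a finite range. As the wall is shortened, $g$ increases and flattens the cumulative curve, until the regime (17), with $\tau_s=\tau_T=1$, appears.

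If the top boundary is open, as in Ref. [4], the evolution is unchanged until a spin in row $M=L_y-1$ flips. We apply the argument for Eq. (7) to that entire row. The mean number of cone-rule avalanches from this contact onwards is then at most

$$N\int_0^1\big[1+pL_x\min(M,L_x)\big]\,\bar p^{\,c(M)-1}dp=O\big((1+\rho)^2\big).$$

Thus Eq. (16) also holds for the avalanches completed before contact, with $G$ replaced by a term that is bounded at fixed $\rho$.

## V. Gaussian disorder in large samples

### A. Long walls at weak disorder

With Gaussian fields, a sufficiently long wall always meets soft sites. We now show that their effect remains local.

**Result 4.** *There are absolute constants $\varepsilon,K>0$ with the following property. At a field $H$, put $\Lambda=\ln(1/q)$ and suppose that*

$$0<q\le\varepsilon,\qquad q\Lambda\le\varepsilon\sqrt p,\qquad L_x\ge K\Lambda/\sqrt p .$$

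*For any class of avalanches at fields up to $H$, specified by their fields, flipped sets and durations,*

$$\big|\mathcal N_{\rm RFIM}-\mathcal N_{\rm cone}\big|\le KL_x\,q\Lambda^5.\tag{18}$$

The proof uses blocking contours of the kind considered in Refs. [8,17], built by the Lipschitz percolation method of Ref. [18].

*Proof.* **Step 1: counting.** Let $R_v(H')$ be the set of down spins at the field $H'$ in a sweep with $v$ held up. It does not depend on $h_v$. Almost surely, $v$ triggers with $k$ down neighbours exactly when it has $k$ neighbours in $R_v(H')$ at $H'=h_v+2J(2-k)$. In that case, $R_v(H')$ is the state before the avalanche.

Fix $v$ and $H'\le H$. In Steps 2 and 3, pins and soft sites refer to $H'$ and have densities $p'\ge p$ and $q'\le q$. The site $v$ counts as neither.

Call a union $U$ of the regions above some pins *blocking* if each of its sites with a neighbour outside $U$ is not soft. Only the generating pins can have two neighbours outside $U$. No site of a blocking set can therefore be the first to flip, and $U$ is disjoint from $R_v(H')$. The held site $v$ may also serve as a generator.

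**Step 2: a barrier.** Let $\ell=\lceil K_0\Lambda/\sqrt{p'}\,\rceil$, where $K_0$ is a large constant. We choose $\varepsilon$ and $K$ afterwards, so that $q\ell$ and $\ell/L_x$ are small.

Take even abscissas $x_i$ around the cylinder, with gaps between $8\ell$ and $16\ell$. For $j\ge1$, the cell $(i,j)$ is the $\ell\times\ell$ lattice square whose lowest site is $(x_i,2j\ell)$. For this construction we assign random fields also above row $L_y$. A cell is *good* if it contains a pin whose rays have no soft site within $12\ell$ steps.

A lattice line of the cell, extended upwards to length $13\ell$, is free of soft sites with probability at least $3/4$. Parallel lines are independent. By Hoeffding's inequality, at least half of the lines in each direction are free, except with probability $2e^{-\ell/8}$.

Given the soft sites, the crossings of free lines, other than $v$, are independently pins with probability at least $p'$. A cell is thus bad with probability at most

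$$2e^{-\ell/8}+e^{1-p'\ell^2/4}\le5q^{K_0/8}.$$

The sites that determine a cell are shared with a bounded number of other cells. For large $K_0$, any $n$ distinct cells are therefore all bad with probability at most $q^{4n}$.

Consider walks that start at any $(i,0)$ and stay at levels $j\ge0$. A step goes either from $(i,j)$ to a bad cell $(i,j+1)$, or to $(i\pm1,j-1)$. Let $F(i)$ be one more than the highest level reached in column $i$. Then the cell $(i,F(i))$ is good, and $|F(i+1)-F(i)|\le1$.

A self-avoiding walk with $n$ upward steps has at most $2n$ steps and visits $n$ distinct bad cells. Hence

$$P(F(i)>j)\le\sum_{n\ge j}2\cdot9^nq^{4n}\le q^{3j}\qquad(j\ge1).\tag{19}$$

Choose a pin with free rays in each cell $(i,F(i))$, and let $U$ be the region above these pins. Consecutive pins differ by between $6\ell$ and $18\ell$ in $x$, and by less than $4\ell$ in $y$. After $11\ell$ steps, a ray therefore runs in the interior of the region above the adjacent pin. Thus $U$ is blocking.

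The set $U$ contains every site with $y\ge(2F(i)+11)\ell$, where $x_i$ is the nearest abscissa. Put $\lambda=13\ell$. By Eq. (19),

$$\sum_{v:\ y_v>\lambda}P\big(v\text{ has a neighbour in }R_v(H')\big)=O(L_x\ell q^3).\tag{20}$$

This also bounds the corresponding cone-rule sum, because every spin flipped by the cone rule is flipped in the RFIM.

**Step 3: local agreement.** Let $y_v\le\lambda$, and measure distances horizontally from $v$. Consider two conditions:

- $F(i)=1$ for all $x_i$ within distance $7\lambda$.
- No soft site lies within $\lambda$ steps on a ray from $v$, or from a pin of height at most $\lambda$ within distance $4\lambda$.

The probability that either fails is $O\big(q^3+(1+p'\ell^2)\ell q\big)=O(p'\ell^3q)$. Assume that both hold.

Then $U$ contains all sites with $y\ge\lambda$ within distance $6\lambda$. Add to $U$ the regions above $v$ and above the pins in the second condition. Their rays are free of soft sites until they enter the interior of $U$, so the enlarged set is blocking.

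Within distance $3\lambda$, a sample site outside the enlarged set has neither a pin nor $v$ in its cone, and hence is down. Thus $R_v(H')$ agrees there with its cone-rule counterpart. In particular, $v$ has at most two down neighbours, and it has two in one dynamics exactly when it has two in the other.

The cone-rule avalanche $A_v$ avoids $U$, so it stays below height $\lambda$ and within distance $\lambda$. Suppose that it gives an up site $w$ exactly one down neighbour. The other lower neighbour of $w$ then has a pin in its cone, while the flipped neighbour has none.

The difference of these two cones lies on a diagonal descending from $w$. Hence $w$ is on a ray covered by the second condition and is not soft. The two avalanches therefore coincide step by step.

**Step 4: summation.** Summed over $v$, the exceptional probabilities in Steps 2 and 3 are

$$O(L_xp'\ell^4q)=O(L_xq\Lambda^4/p').$$

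For $k\ge2$ we have $H'\le h_v$, and hence $p'\ge\max(u_v,p)$. Integration over $u_v$ gives a factor $1+\ln(1/p)$. This is $O(\Lambda)$, since $p\ge q^2$. The triggers with $k\ge2$ thus obey Eq. (18).

For $k=1$ we use the perimeter argument familiar from bootstrap percolation. The number of bonds between opposite spins starts at $2L_x$ and changes by $4-2k$ at each flip. It can increase only when a soft site flips.

Whether $w$ is soft is independent of $R_w(H')$. By Eq. (20), the mean number of flipped soft sites is thus $O(qL_x\ell)=O(L_x)$. The mean wall length is therefore $O(L_x)$.

If $v$ has exactly one neighbour in $R_v(H')$ and is not soft, it borders the actual wall. Consequently,

$$\sum_vP\big(v\text{ has exactly one neighbour in }R_v(H')\big)\le\frac{O(L_x)}{1-q}.$$

Integration over $h_v\le H-2J$ gives $O(L_xq)$ triggers with $k=1$. ∎

For Gaussian fields, with $0<H<2J$ fixed and $\sigma\to0$,

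$$\ln p\simeq-\frac{H^2}{2\sigma^2},\qquad \ln q\simeq-\frac{(2J-H)^2}{2\sigma^2}.$$

The ratio $q\Lambda^5/\sqrt p$ is therefore exponentially small precisely for $H<H_c=(4-2\sqrt2)J$.

Now let $L_x,L_y\to\infty$ first, in any manner. The cone-rule counts per wall site tend to their half-plane values, because row $y$ contributes at most $\bar p^{\,y-1}$. For bounded $z$, the counts in Eq. (13) are at least of order $\sqrt p$, so the error (18) is negligible as $\sigma\to0$. Thus **Eq. (13), with $p_0=p(H)$, holds for the Gaussian model at every $0<H<H_c$**, and the power law extends to sizes of order $1/p$.

### B. Short walls at arbitrary disorder

**Result 5.** *Fix any $\sigma>0$ and any $L_x\ge2$, and let $L_y\to\infty$. The fractions $s/N$, arranged in decreasing order, converge in law to the decreasing rearrangement of*

$$1-V_1,\quad V_1(1-V_2),\quad V_1V_2(1-V_3),\ \dots,\tag{21}$$

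*where the $V_j$ are independent and uniform on $(0,1)$. This is the Poisson–Dirichlet law with parameter one. The same holds for $T/L_y$, and for $0<r<1$,*

$$\mathcal N[s\ge rN]\to\ln(1/r),\qquad \mathcal N[T\ge rL_y]\to\ln(1/r).\tag{22}$$

*Proof.* Call the rows $2j-1$ and $2j$ a *ring* if all of their fields are at most $-2J$. Rings occur independently with positive probability. At $H\ge0$ a ring is a connected set of soft sites, so it reverses completely once the wall touches it.

Cutting the cylinder after each ring gives independent, identically distributed blocks with exponentially decaying length distribution. The longest block in the sample has $o(L_y)$ rows. All such estimates below hold in probability.

Let $\theta_i$ be the least $H\ge0$ at which a wall started just below block $i$ reaches its ring. The $\theta_i$ are independent and identically distributed. They have no atoms on $(0,\infty)$, because a positive $\theta_i$ is one of the thresholds (2). They are unbounded, because all fields in the first row of a block can be arbitrarily large.

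The stable state at a given field does not depend on the order of the flips [1]. At $H\ge0$, the wall therefore stops in the first block with $\theta_i>H$. At each record value of the sequence $\theta_i$, one avalanche carries it to the next record block, or to the top. Every other avalanche at $H>0$ is confined to one block.

The last record is uniformly placed among the blocks. The preceding record is uniformly placed among the earlier blocks, and so on. For fixed $k$, the last $k$ record avalanches thus span fractions of $L_y$ that converge to the first $k$ terms of Eq. (21). All earlier avalanches are confined to a fraction $V_1\cdots V_k$ of the sample, which vanishes as $k\to\infty$.

The last $k$ record values tend to infinity with $L_y$. By the law of large numbers, the blocks that are not entirely soft at these fields contain only $o(L_y)$ rows. An entirely soft block reverses completely, at one row per step. Any other block is crossed, and later settles, in a number of steps bounded by twice its volume. Hence both $s/L_x$ and $T$ equal the number of rows spanned, up to $o(L_y)$.

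Finally, at most $1/r$ avalanches have $s\ge rN$, and at most $L_x/r$ have $T\ge rL_y$, so the mean counts converge. The points $V_1\cdots V_j$, $j\ge1$, have intensity $d\xi/\xi$ on $(0,1)$. The mean number of terms in Eq. (21) exceeding $r$ is therefore

$$1-r+\int_r^1\Big(1-\frac r\xi\Big)\frac{d\xi}\xi=\ln\frac1r .\qquad∎$$

## VI. Discussion and Conclusions

We have derived the avalanche statistics of the saw-tooth DW from the records of the random field in nested cones. Where the cone rule applies, the conclusions of Ref. [4] are sharpened or revised as follows.

- The HLB exponents are exactly $3/2$ and $2$. They result from the sweep of the field, and the finite ratio (12) shows that the avalanches are not in the mean-field class.
- The HLC avalanches of a long wall have the same exponents. Their limiting law is Eq. (14), which is not a Tsallis law.
- The sample shape generates no family of universality classes. It sets the constant (15) and the crossover to $\tau_s=\tau_T=1$. By Result 5, this last regime exists at every Gaussian disorder strength.

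**Table I.** Derived exponents and published numerical estimates.

| Regime | Exponents | Derived | Published fits |
|---|---|---|---|
| Low disorder, field-integrated | size, width, height | $3/2,\ 2,\ 2$ | $1.54,\ 2.03,\ 2.12$ [3] |
| Long DW, HLB | $\tau_s,\ \tau_T$ | $3/2,\ 2$ | $1.51,\ 1.98$ [4] |
| Long DW, HLC | $\tau_s,\ \tau_T$ | $3/2,\ 2$ | $1.44,\ 1.69$ [4] |
| Short DW, wrapping avalanches | $\tau_s,\ \tau_T$ | $1,\ 1$ | $1.13,\ 1.19$ (HLC) [4] |

The HLC fits of Ref. [4] lie between our two limits and move towards $1$ as the wall is shortened, in line with Result 3. The comparison is only qualitative. The simulations in Refs. [3,4] used Gaussian disorder outside the range controlled by Results 1 and 4, and Ref. [4] used a finite field step. At its disorder $f=0.8$, only Result 5 is proved, and only in the limit of a long cylinder. We have also not treated the multifractal spectra.

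For long walls with Gaussian disorder, the solution reaches the limiting depinning field $H_c$, where soft sites become relevant and percolative behaviour is expected [8,9]. The crossover to that regime remains open. Below it, the moment ratio (12) and the Gaussian duration cutoff are parameter-free tests that distinguish the record mechanism from mean-field criticality.

## References

1. J. P. Sethna, K. Dahmen, S. Kartha, J. A. Krumhansl, B. W. Roberts and J. D. Shore, Phys. Rev. Lett. **70**, 3347 (1993).
2. U. Nowak and K. D. Usadel, Europhys. Lett. **44**, 634 (1998).
3. B. Tadić and U. Nowak, Phys. Rev. E **61**, 4610 (2000).
4. B. Tadić, Physica A **493**, 330 (2018); arXiv:1708.04910.
5. V. Navas-Portella and E. Vives, Phys. Rev. E **93**, 022129 (2016).
6. B. Tadić, S. Mijatović, S. Janićević, D. Spasojević and G. J. Rodgers, Sci. Rep. **9**, 6340 (2019).
7. H. Ji and M. O. Robbins, Phys. Rev. A **44**, 2538 (1991).
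8. B. Drossel and K. Dahmen, Eur. Phys. J. B **3**, 485 (1998).
9. P. Grassberger, Phys. Rev. Lett. **120**, 200605 (2018).
10. J. Ding, P. Yang and Z. Zhuang, *Dynamical random field Ising model at zero temperature*, arXiv:2410.20457.
11. S. Sabhapandit, P. Shukla and D. Dhar, J. Stat. Phys. **98**, 103 (2000).
12. A. Rényi, Ann. Fac. Sci. Univ. Clermont-Ferrand **8**, 7 (1962).
13. P. Sibani and P. B. Littlewood, Phys. Rev. Lett. **71**, 1482 (1993); P. Le Doussal and K. J. Wiese, Phys. Rev. E **79**, 051105 (2009).
14. D. Sornette, J. Phys. I France **4**, 209 (1994).
15. G. Wilk and Z. Włodarczyk, Phys. Rev. Lett. **84**, 2770 (2000); C. Beck, Phys. Rev. Lett. **87**, 180601 (2001).
16. T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).
17. J. Gravner and E. McDonald, J. Stat. Phys. **87**, 915 (1997).
18. N. Dirr, P. W. Dondl, G. R. Grimmett, A. E. Holroyd and M. Scheutzow, Electron. Commun. Probab. **15**, 14 (2010).
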